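# Optimal subtrees in regenerative tree growth: norm recursions, bead splitting and a nonlinear Malthusian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each leaf of a binary tree the value 1, and combine values at each branch point by an independent random norm, such as a sum or a maximum. The value $V_n$ at the root solves an optimisation problem, for example the longest increasing subsequence problem for a separable permutation. Adhikari, Borga, Budzinski, Da Silva and Sénizergues found its asymptotics for sums and maxima on uniform binary trees. We show that $V_n/n^\theta$ converges almost surely to a positive random limit for the bead splitting processes of Pitman and Winkel and for sampling consistent Markov branching trees. Our conditions on the dislocation measure allow infinite branching rates and hold throughout the beta-splitting family. The exponent and the normalised limit depend on the fragmenter only through its symmetrisation.

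These results follow from an analogue, for sublinear recursions on general strings of beads, of Nerman's law of large numbers for branching processes. As an application, we obtain the scaling limit of the longest increasing subsequence of random recursive separable permutations.

## 1. Introduction

We call a map $\mathsf J:[0,\infty)^2\to[0,\infty)$ a *junction rule* if it is symmetric, nondecreasing, convex and homogeneous of degree one, with $\mathsf J(1,0)=1$. Every such rule satisfies
$$\max(x,y)\le \mathsf J(x,y)\le x+y .$$
Consider a finite rooted binary tree with a rule at each branch point. Give each leaf the value 1, and apply the rules from the leaves towards the root. We call the result the *value* of the tree. If all rules are sums or maxima, the value is the largest number of leaves that can be chosen so that any two of them separate at a sum. This is the length of a longest increasing subsequence of the separable permutation coded by the tree, and also the clique number of a cograph.

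Let us recall the trees to be studied. A *fragmenter* is a process $M=e^{-\xi}$, where $\xi$ is a pure-jump subordinator. Its jumps, arranged in order along an interval, form a *string of beads* of total mass one. A *bead splitting process* $(R_n,n\ge1)$ repeatedly picks a bead according to its mass and ties a rescaled independent string in its place. Pitman and Winkel [16] proved that these trees converge to a self-similar continuum random tree (CRT) of Haas and Miermont [12]. They identified its dislocation measure $\nu$ by symmetrising the jump measure of $M$. Leaves sampled from such CRTs span sampling consistent Markov branching trees [13], among them Aldous's beta-splitting trees [3].

Convergence to a CRT does not settle the behaviour of the value, which depends on the tree at every scale. For additive quantities, renewal theory fills this gap, as in the laws of large numbers of Nerman [15] and of Bertoin and Martínez [5]. For the value, the expectation satisfies no closed equation. Adhikari et al. [1] overcame this for uniform binary trees, whose limit is the Brownian CRT. They proved an almost sure scaling limit with an explicit exponent, and mentioned the recursive separable permutations of [11] as a further case to study. Our Theorem 9 and Corollary 10 give the following general picture.

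1. Under mild conditions on $\nu$ and on the independent random rules, the value $V_n$ of $R_n$ satisfies $V_n/n^\theta\to cX$ almost surely and in every $L^p$. Here $0<\theta<1$, $c>0$, and $X$ is positive and unbounded, with mean one.
2. The exponent $\theta$ and the law of $X$ depend on the fragmenter only through $\nu$. The same $\theta$ and $X$ govern the trees spanned by a random sample of leaves of the CRT.
3. The longest increasing subsequence of a random recursive separable permutation has a scaling limit of this form.

It is convenient to treat a whole string as a single branching step. The rules along it compose to a random norm $N$ on sequences, and we are led to recursions
$$Y(\lambda)=N\bigl(Y_1(\lambda s_1),Y_2(\lambda s_2),\dots\bigr)+\Delta(\lambda).$$
Here the $s_i$ are bead sizes, the $Y_i$ are independent copies of $Y$, and the *toll* $\Delta$ is of lower order. Section 2 studies these recursions for general strings, which need not be regenerative or conserve mass. The main result is Theorem 4, and Section 3.4 adds an explicit formula in one case.

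4. There is a Malthusian exponent $\theta$ at which $X=N(s_1^\theta X_1,s_2^\theta X_2,\dots)$ has a positive solution with finite moments. It is unique up to a constant factor.
5. For every admissible toll, $Y(\lambda)/\lambda^\theta$ converges almost surely to a constant multiple of $X$.
6. For the Brownian CRT, $\theta$ is the root of an explicit integral equation, which reduces to the equation of [1] for sums and maxima.

The proof has three ingredients. An inequality of Doeblin–Fortet (or Lasota–Yorke) type produces $X$. A barrier argument turns moment bounds at one scale into pathwise bounds by multiples of $X$ at larger scales. Finally, comparison in the increasing convex order closes the gap between the best upper and lower multiples. The last two steps borrow the pattern of oscillation reduction from elliptic regularity theory. They use no exact solvability.

The closest earlier result is [1], which followed the power-law bounds of [6]. Polynomial bounds for a related problem on recursive trees are in [9]. Recursive equations of max type are surveyed in [4], and monotone recursions on trees and hierarchical graphs are also studied in [8, 14, 18]. Rembart and Winkel [17] introduced the construction of CRTs from general strings of beads.

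## 2. Norm recursions on strings of beads

This section contains the general limit theorem. We state it in Section 2.1 and construct the limit in Section 2.2. Section 2.3 provides two tools, which Section 2.4 uses to prove convergence.

### 2.1. Normed strings and the Malthusian exponent

By a *norm* we mean a nondecreasing, subadditive, positively homogeneous function $N$ on finitely supported nonnegative sequences that gives each unit vector the value 1. We extend it to all nonnegative sequences by monotone limits, and write $N(x_i)$ for $N(x_1,x_2,\dots)$. For summable sequences,
$$\sup_i x_i\le N(x_i)\le\sum_i x_i,\qquad |N(x_i)-N(y_i)|\le N(|x_i-y_i|).\tag{1}$$
Norms are convex, and a composition of norms is a norm.

**Definition 1 (Normed string).** A *normed string* is a random pair $(s,N)$, where $N$ is a norm and $s=(s_i,i\ge1)$ has entries in $[0,1)$, at least two of them positive. We require that $\sum_i s_i^q$ has finite moments of all orders for some $q>0$, which we fix.

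We work on a probability space $(\Omega,\mathcal F,\mathbb P)$ with measurable maps $\vartheta_i:\Omega\to\Omega$. We assume that $(s,N),\vartheta_1,\vartheta_2,\dots$ are independent and that each $\vartheta_i$ has law $\mathbb P$. The basic example is a family of independent strings indexed by finite words over $\mathbb N$, with $\vartheta_i$ selecting the words that start with $i$.

For a random variable or process $W$ and a word $u=i_1\cdots i_k$, write $W_u=W\circ\vartheta_{i_k}\circ\cdots\circ\vartheta_{i_1}$. Define masses by $m_\varnothing=1$ and $m_{ui}=m_u\,(s_i)_u$. Let $F_k$ be the norm on families $(y_u,|u|=k)$ obtained by composing the norms $N_v$, $|v|<k$.

By dominated convergence, $\mathbb E\sum_i s_i^t\to0$ as $t\to\infty$. We fix any $p\ge2$ for which $r:=(\mathbb E\sum_i s_i^{pq})^{1/p}<1$. Then
$$\mathbb E\sum_u m_u^{pq}=(1-r^p)^{-1}<\infty,\tag{2}$$
so only finitely many masses exceed any positive level. For $t\ge q$, put $a_k(t)=\mathbb E F_k(m_u^t)$.

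**Lemma 2.** *The limit $\psi(t)=\lim_k k^{-1}\log a_k(t)$ exists, is finite, and equals $\sup_k k^{-1}\log a_k(t)$. If $\psi(q)>0$, then $\psi$ has a unique zero $\theta>q$.*

*Proof.* Jensen's inequality, conditionally on the first $k$ generations, gives $a_{k+l}\ge a_ka_l$. Also $0<a_k(t)\le(\mathbb E\sum_i s_i^t)^k$. This proves the first statement and shows that $\psi(t)<0$ for large $t$.

Norms satisfy Hölder's inequality $N(x_i^wy_i^{1-w})\le N(x_i)^wN(y_i)^{1-w}$ for $0<w<1$, so $\psi$ is convex. It is nonincreasing and is a supremum of continuous functions, hence it is also continuous at $q$. The second statement follows. ∎

Our hypotheses are as follows.

- **(H1)** $\psi(q)>0$. It suffices that $\mathbb EN(s_i^q)>1$.
- **(H2)** There is no $d>0$ such that, almost surely, all positive $s_i$ lie in $e^{d\mathbb Z}$.
- **(H3)** $\mathbb P(N(s_i^\theta)>1)>0$.

All processes below are jointly measurable and vanish at $\lambda=0$.

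**Definition 3 (Admissible process).** A nondecreasing process $(Y(\lambda),\lambda\ge0)$ is *admissible* if it vanishes on $[0,1)$ and its toll
$$\Delta(\lambda)=Y(\lambda)-N(Y_i(\lambda s_i))$$
satisfies $\sup_{\lambda\ge1}\lambda^{-q}\|\Delta(\lambda)\|_{p'}<\infty$ for every finite $p'$.

**Theorem 4.** *Assume* (H1).

(a) *There is a random variable $X>0$, a function of the strings $(s,N)_u$, with mean one and finite moments of all orders, such that*
$$X=N(s_i^\theta X_i)\quad\text{a.s.}\tag{3}$$

*Assume in addition* (H2) *and* (H3).

(b) *The variable $X$ is unbounded. For every admissible $Y$ there is a constant $c\ge0$ such that*
$$\lambda^{-\theta}Y(\lambda)\longrightarrow cX\qquad\text{as }\lambda\to\infty,$$
*almost surely and in $L^{p'}$ for every finite $p'$. If $\lambda^{-q}\mathbb EY(\lambda)\to\infty$, then $c>0$.*

(c) *Every nonnegative solution of* (3) *with finite moments of all orders is a constant multiple of $X$.*

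### 2.2. Construction of the fixed point

The following estimate says that the large values of a sum come from a single term, and that this term is contracted. Put $\sigma=\|\sum_i s_i^q\|_{2p}$ and $\rho=(1+r)/2<1$.

**Lemma 5.** *Let $e_i\ge0$ be conditionally independent given $s$, with $\mathbb E(e_i^p\mid s)\le s_i^{pq}$. Put $e^*=\max_i e_i$ and $e'=\sum_i e_i-e^*$. Then $\|e^*\|_p\le r$ and $\|e'\|_{2p}\le\sigma$.*

*Moreover, for each random variable $W>0$ there is a constant $A$, not depending on the $e_i$, such that*
$$\Bigl\|\Bigl(\sum_i e_i-AW\Bigr)^+\Bigr\|_p\le\rho.\tag{4}$$

*Proof.* The first bound follows from $(e^*)^p\le\sum_i e_i^p$. Next,
$$(e')^2\le\Bigl(\sum_i e_i\Bigr)^2-e^*\sum_i e_i\le\sum_{i\ne j}e_ie_j .$$
Given $s$, the right side has $L^p$ norm at most $(\sum_i s_i^q)^2$, which gives the second bound.

The left side of (4) is therefore at most $r+\sigma\,\mathbb P(e'>AW)^{1/(2p)}$. This probability is at most $\sigma A^{-1/2}+\mathbb P(W<A^{-1/2})$, which tends to zero as $A\to\infty$. ∎

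*Proof of Theorem 4(a).* For nonnegative $W\in L^p$, define $TW=N(s_i^\theta W_i)$. The operator $T$ is monotone, sublinear and, by (1), Lipschitz in $L^p$. Put
$$Z_k=T^k1=F_k(m_u^\theta),\qquad a_k=\mathbb EZ_k,\qquad b_k=\|Z_k\|_p .$$
Lemma 2 gives $a_k\le1$.

We first show that $(b_k)$ is bounded. Apply Lemma 5 to $e_i=s_i^\theta(Z_k)_i/b_k$. Here $\|e'\|_1\le\sigma/b_k$, so interpolation between $L^1$ and $L^{2p}$ gives
$$b_{k+1}\le rb_k+\sigma b_k^{\,1-1/(2p-1)}.$$
Hence $(b_k)$ is bounded. As $p$ can be arbitrarily large, $(Z_k)$ is bounded in every $L^{p'}$.

Next we show that $\inf_k a_k>0$. Using (4) with the constant threshold 1, we have $TW\le A\|W\|_p+W'$ for some $W'\ge0$ with $\|W'\|_p\le\rho\|W\|_p$. Iteration yields
$$\|T^kW\|_p\le\kappa_k\|W\|_p,\qquad\text{where }\kappa_k=A\sum_{j=0}^{k-1}\rho^jb_{k-1-j}+\rho^k .$$
The sequence $(\kappa_k)$ is bounded. Suppose that $\inf a_k=0$. Then $\inf b_k=0$, by interpolation. Since $b_{k+l}\le\kappa_kb_l$, it follows that $b_k\to0$, and so $\kappa_k\to0$. Choosing $k$ with $\kappa_k\le1/2$ gives $b_{nk}\le2^{-n}$, which contradicts $\psi(\theta)=0$.

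The averages $\bar Z_n=n^{-1}\sum_{k<n}Z_k$ satisfy $T\bar Z_n\le\bar Z_n+Z_n/n$. By weak compactness and Mazur's lemma, there are convex combinations of $(\bar Z_n,n\ge j)$ that converge in $L^p$, as $j\to\infty$, to some $S$. Convexity and continuity of $T$ give $TS\le S$. Also $\mathbb ES\ge\inf a_k>0$, and $S$ has all moments by Fatou's lemma.

Thus $T^kS$ decreases to a fixed point $X$ of $T$. Jensen's inequality gives $\mathbb ET^kS\ge a_k\mathbb ES$, so $\mathbb EX>0$, and we normalise $X$ to have mean one. Finally, $X\ge\sup_i s_i^\theta X_i$, and two of the $s_i$ are positive. Hence $\mathbb P(X=0)\le\mathbb P(X=0)^2$, and $X>0$ almost surely. ∎

### 2.3. Barriers and comparison

Write $\mathbf X(\lambda)=\lambda^\theta X$. For a nonnegative process $g$ and $a>0$, put
$$|g|_a=\sup_{0<\lambda\le a}\frac{\|g(\lambda)\|_p}{a^{\theta-q}\lambda^q}.$$

**Lemma 6 (Barrier).** *There is a constant $C$ with the following property. Let $G\ge0$ satisfy $|G|_a\le b$ and*
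$$\bigl\|\bigl(G(\lambda)-N(G_i(\lambda s_i))\bigr)^+\bigr\|_p\le b\,a^{\theta-q}\lambda^q\qquad\text{for }\lambda>a .$$
*Then, for all $\lambda>0$,*
$$\bigl\|\bigl(G(\lambda)-Cb\,\mathbf X(\lambda)\bigr)^+\bigr\|_p\le Cb\,a^{\theta-q}\lambda^q .$$

*Proof.* By scaling, assume $a=b=1$. Let $\delta(\lambda)$ be the positive part in the hypothesis. Set $G^{(k)}=G$ on $[0,1]$ for all $k$. For $\lambda>1$, set $G^{(0)}(\lambda)=0$ and
$$G^{(k+1)}(\lambda)=N\bigl(G^{(k)}_i(\lambda s_i)\bigr)+\delta(\lambda).$$
Only finitely many words have $\lambda m_u>1$. So for each $\lambda$, almost surely $G(\lambda)\le G^{(k)}(\lambda)$ for all large $k$.

Put $\kappa=\theta-q$, and define the nondecreasing function $\Gamma(\lambda)=(2-\lambda^{-\kappa})1_{\{\lambda>1\}}$. Let $s_*=\max_i s_i<1$ and $w=\min(1,s_*^{-\kappa}-1)>0$. Then
$$\Gamma(\lambda)-\Gamma(\lambda s_*)\ge w\lambda^{-\kappa},\qquad\lambda>1.\tag{5}$$
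Let $A$ be the constant of Lemma 5 for $W=wX$. Put $\beta=(1-\rho)^{-1}$ and
$$e^{(k)}(\lambda)=\bigl(G^{(k)}(\lambda)-\beta A\,\Gamma(\lambda)\mathbf X(\lambda)\bigr)^+ .$$

We claim that $\|e^{(k)}(\lambda)\|_p\le\beta\lambda^q$. This is clear if $k=0$ or $\lambda\le1$. For $\lambda>1$, (1), (3) and (5) give
$$e^{(k+1)}(\lambda)\le\Bigl(\sum_i e^{(k)}_i(\lambda s_i)-\beta A\lambda^qwX\Bigr)^++\delta(\lambda).$$
By induction and (4), the right side has $L^p$ norm at most $(\rho\beta+1)\lambda^q=\beta\lambda^q$. Fatou's lemma completes the proof, with $C=\max(2\beta A,\beta)$. ∎

Define the *extension* $\mathcal E_ag$ of $g$ from scale $a$ by
$$\mathcal E_ag(\lambda)=g(\lambda)\quad(\lambda\le a),\qquad\mathcal E_ag(\lambda)=N\bigl((\mathcal E_ag)_i(\lambda s_i)\bigr)\quad(\lambda>a).$$
The recursion terminates by (2). The operator $\mathcal E_a$ is monotone and sublinear, and $\mathcal E_a\mathbf X=\mathbf X$.

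We write $G\preceq H$ if $\|(G(\lambda)-H(\lambda))^+\|_p=o(\lambda^\theta)$ as $\lambda\to\infty$. This relation is transitive and compatible with addition. Lemma 6 gives
$$\mathcal E_ag\preceq C|g|_a\,\mathbf X.\tag{6}$$

For integrable random variables, write $U\le_{\rm icx}U'$ if $\mathbb E\varphi(U)\le\mathbb E\varphi(U')$ for all nondecreasing convex Lipschitz functions $\varphi$.

**Lemma 7 (Comparison).** *If $|g|_a$ and $|h|_a$ are finite and $g(\lambda)\le_{\rm icx}h(\lambda)$ for every $\lambda\le a$, then $\mathcal E_ag\preceq\mathcal E_ah$.*

The proof is given in the Appendix.

### 2.4. Convergence of admissible processes

*Proof of Theorem 4(b).* Suppose first that $X$ has a finite essential supremum $x^*$. By (H3), there are a finite set $I$ and $\varepsilon>0$ such that $(1-\varepsilon)N(s_i^\theta1_{\{i\in I\}})>1$ with positive probability. Independently, $X_i>(1-\varepsilon)x^*$ for all $i\in I$ with positive probability. On both events, (3) gives $X>x^*$. This contradiction shows that $X$ is unbounded.

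Now let $Y$ be admissible, with $\|\Delta(\lambda)\|_p\le K\lambda^q$. Write $y(\lambda)=\lambda^{-\theta}Y(\lambda)$.

*Step 1: the best multiples of $\mathbf X$.* Lemma 6 applies to $Y$ with $a=1$ and $b=K$. It shows that $Y\preceq CK\mathbf X$ and that $y$ is bounded in $L^p$. It also applies to $|Y-\mathcal E_aY|$, which vanishes on $[0,a]$, and gives
$$|Y-\mathcal E_aY|\preceq CKa^{q-\theta}\mathbf X.\tag{7}$$

Let $c_-$ be the largest constant with $c_-\mathbf X\preceq Y$, and $c_+$ the smallest with $Y\preceq c_+\mathbf X$. Both exist, and $0\le c_-\le c_+<\infty$. We observe that
$$\text{if }g\ge0,\quad\sup_{\lambda>0}\lambda^{-\theta}\|g(\lambda)\|_p<\infty\quad\text{and}\quad g\preceq0,\quad\text{then }|g|_a\to0\text{ as }a\to\infty.\tag{8}$$
Apply this to $(c_-\mathbf X-Y)^+$ and $(Y-c_+\mathbf X)^+$. Together with (6) and (7), it gives numbers $\varepsilon(a)\to0$ such that
$$\mathcal E_a(Y\vee c_-\mathbf X)\preceq Y+\varepsilon(a)\mathbf X,\qquad Y\preceq\mathcal E_a(Y\wedge c_+\mathbf X)+\varepsilon(a)\mathbf X.\tag{9}$$

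*Step 2: a bounded perturbation.* For $L>0$ and $0<\eta<1$, put
$$g_a(\lambda)=\lambda^\theta X\,1_{\{X\le L\}}1_{\{\lambda>\eta a\}} .$$
Then $|\mathbf X-g_a|_a\le\|X1_{\{X>L\}}\|_p+\eta^{\theta-q}\|X\|_p$. By (6), we can fix $L$ and $\eta$ so that $\mathcal E_a(\mathbf X-g_a)\preceq\mathbf X/2$ for every $a$. Sublinearity then gives, for $c,\delta\ge0$,
$$(c+\delta/2)\mathbf X\preceq\mathcal E_a(c\mathbf X+\delta g_a),\tag{10}$$
and, if also $\delta\le c$,
$$\mathcal E_a(c\mathbf X-\delta g_a)\preceq(c-\delta/2)\mathbf X.\tag{11}$$

*Step 3: a dichotomy.* Suppose that $\gamma=(c_+-c_-)/2>0$. We will show that one of the following holds for some $\delta_0>0$.

- **(A)** There are arbitrarily large $a$ such that $\mathbb E[(y(\lambda)-c_-X)^+;X>2L]\ge\delta_0$ for all $\lambda\in(\eta a,a]$.
- **(B)** For all large $\lambda$, we have $\mathbb E[(c_+X-y(\lambda))^+;X>2L]\ge\delta_0$.

Choose $h>0$ with $e^{-\theta h}(c_-+\gamma)\ge c_-+\gamma/2$. For a nonarithmetic distribution on $(0,\infty)$, the union of the supports of its convolution powers meets $(x-h,x)$ for all large $x$ [10, Section V.4a]. By (H2), this applies to a mixture of the laws of the finite $-\log s_i$. So there is $x_0>0$ such that each $x\ge x_0$ has a word $u$ with $\mathbb P(x-h<-\log m_u<x)>0$.

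Consider the events
$$H(u,x)=\Bigl\{x-h<-\log m_u<x,\quad\sum_{|v|=|u|,\ v\ne u}m_v^\theta X_v\le K_0\Bigr\}.$$
The sum is almost surely finite, and $\mathbb P(H(u,x))$ is lower semicontinuous in $x$. By compactness, we can fix $K_0$, a number $\pi_0>0$ and a finite set $\mathcal U$ of words with the following property. Each $x\in[x_0,x_0-\log\eta]$ has some $u\in\mathcal U$ with $\mathbb P(H(u,x))\ge\pi_0$.

On these events, $m_u\ge m_0:=\eta e^{-x_0}$. Fix $L'$ so large that
$$m_0^\theta L'\ge2L\qquad\text{and}\qquad m_0^\theta\gamma L'/2\ge c_-K_0+1 .$$
Note that $L'\ge2L$, and that $\mathbb P(X>L')>0$ because $X$ is unbounded. Consider the inequality
$$\mathbb E[y(\lambda_0);X>L']\ge(c_-+\gamma)\,\mathbb E[X;X>L'].\tag{12}$$
If it fails for all large $\lambda_0$, then (B) holds with $\delta_0=\gamma\,\mathbb E[X;X>L']$.

Otherwise, (12) holds for arbitrarily large $\lambda_0$. For such a $\lambda_0$, monotonicity of $Y$ gives
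$$\mathbb E[y(\lambda')-c_-X;X>L']\ge\tfrac12\gamma L'\,\mathbb P(X>L'),\qquad\lambda_0\le\lambda'\le e^h\lambda_0.\tag{13}$$
Put $a=\lambda_0/m_0$. Write $\lambda\in(\eta a,a]$ as $\lambda_0e^x$, and choose $u\in\mathcal U$ for this $x$. On $H(u,x)$, we have $\lambda m_u\in[\lambda_0,e^h\lambda_0]$ and, by (1) and (3),
$$m_u^\theta X_u\le X\le m_u^\theta X_u+K_0 .$$
Furthermore, $Y(\lambda)\ge Y_u(\lambda m_u)-\sum_v|\Delta_v(\lambda m_v)|$, where $v$ runs over the strict ancestors of $u$. This sum has mean at most $|u|K\lambda^q$.

The event $H(u,x)\cap\{X_u>L'\}$ is contained in $\{X>2L\}$. Also, the pair $(Y_u,X_u)$ is independent of $(H(u,x),m_u)$. Hence (13) gives
$$\begin{aligned}\mathbb E[(y(\lambda)-c_-X)^+;X>2L]&\ge\mathbb E\bigl[m_u^\theta\bigl(y_u(\lambda m_u)-c_-X_u\bigr)-c_-K_0;\ H(u,x),\,X_u>L'\bigr]-|u|K\lambda^{q-\theta}\\&\ge\pi_0\,\mathbb P(X>L')-|u|K\lambda^{q-\theta}.\end{aligned}$$
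Since $\mathcal U$ is finite, (A) follows.

*Step 4: closing the gap.* Let $\varphi$ be nondecreasing, convex and Lipschitz, with right derivative $\varphi'$.

Suppose (A) holds, and write $c=c_-$. If $c>0$, put $\delta=\min(c,\delta_0/L)$. For $\lambda\in(\eta a,a]$, convexity gives
$$\begin{aligned}\mathbb E\varphi(y(\lambda)\vee cX)-\mathbb E\varphi(cX)&\ge\varphi'(2cL)\,\delta_0\ge\varphi'(2cL)\,\delta L\\&\ge\mathbb E\varphi(cX+\delta X1_{\{X\le L\}})-\mathbb E\varphi(cX).\end{aligned}$$
If $c=0$, the first expression dominates the last with $\delta=\delta_0/L$, by Jensen's inequality. In both cases, $c\mathbf X+\delta g_a\le_{\rm icx}Y\vee c\mathbf X$ at every $\lambda\le a$, since $g_a$ vanishes for $\lambda\le\eta a$. Lemma 7, (9) and (10) now give
$$(c_-+\delta/2-\varepsilon(a))\mathbf X\preceq Y .$$
For large $a$, this contradicts the definition of $c_-$.

Suppose (B) holds. Write $c=c_+$, and put $\delta=\min(c,\delta_0/(2L))$ and $D=(cX-y(\lambda))^+$. Since $0\le D\le cX$, we have, for all large $\lambda$,
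$$\begin{aligned}\mathbb E\varphi(cX)-\mathbb E\varphi(cX-D)&\ge\mathbb E[\varphi'(cX/2)D/2]\ge\varphi'(cL)\,\delta_0/2\\&\ge\mathbb E\varphi(cX)-\mathbb E\varphi(cX-\delta X1_{\{X\le L\}}).\end{aligned}$$
So for large $a$, we have $Y\wedge c\mathbf X\le_{\rm icx}c\mathbf X-\delta g_a$ at every $\lambda\le a$. Lemma 7, (9) and (11) give
$$Y\preceq(c_+-\delta/2+\varepsilon(a))\mathbf X,$$
which contradicts the definition of $c_+$. Hence $c_-=c_+=:c$, that is, $y(\lambda)\to cX$ in $L^p$. Here $p$ can be arbitrarily large.

*Step 5: almost sure convergence.* The process $G=|Y-c\mathbf X|$ satisfies $G(\lambda)\le N(G_i(\lambda s_i))+|\Delta(\lambda)|$. Lemma 6 applies with $b(a)=\max(|G|_a,Ka^{q-\theta})$, and $b(a)\to0$ by (8). For each fixed $a$, it gives
$$\bigl\|\bigl(\lambda^{-\theta}G(\lambda)-Cb(a)X\bigr)^+\bigr\|_p=O(\lambda^{q-\theta}).$$
These bounds are summable along $\lambda=e^{j/n}$, $j\ge1$, for each fixed $n$. Along this sequence, therefore, $\limsup\lambda^{-\theta}G(\lambda)\le Cb(a)X$ almost surely. Let $a\to\infty$, interpolate using the monotonicity of $Y$, and let $n\to\infty$.

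*Step 6: positivity.* Put $\delta=\mathbb EY(\eta a)/(La^\theta)$. Since $g_a\le La^\theta$ on $(\eta a,a]$, Jensen's inequality gives $\delta g_a\le_{\rm icx}Y$ at every $\lambda\le a$. By Lemma 7, (7) and (10),
$$c\ge\frac{\mathbb EY(\eta a)}{2La^\theta}-CKa^{q-\theta}.$$
If $\lambda^{-q}\mathbb EY(\lambda)\to\infty$, the right side is positive for large $a$. ∎

*Proof of Theorem 4(c).* Let $X'$ be such a solution, and put $Y(\lambda)=\lambda^\theta X'1_{\{\lambda\ge1\}}$. Its toll lies between $0$ and $\lambda^q\sum_i s_i^qX_i'$. So $Y$ is admissible, and (b) gives $X'=cX$. ∎

This establishes points 4 and 5 of the Introduction.

## 3. Values of bead splitting processes and fragmentation trees

### 3.1. Size-biased growth from a general string

Suppose now that $\sum_i s_i=1$. Suppose also that $N$ is the restriction to $x_0=0$ of a norm $N(x_0;x_1,x_2,\dots)$, whose extra coordinate represents the leaf at the tip of the string. Attach independent copies of this string to all words.

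Let $S_1=\{\varnothing\}$. The *beads* of $S_n$ are the words $ui\notin S_n$ with $u\in S_n$, and their masses sum to one. Form $S_{n+1}$ by adding a bead chosen according to mass. This is the genealogy of the bead splitting process of [16, 17]. Put
$$v(u)=N_u(1;v(u1),v(u2),\dots)\quad\text{for }u\in S_n,\qquad v(u)=0\quad\text{otherwise},$$
and let $V_n=v(\varnothing)$, with $V_0=0$. By (1), $0\le V_{n+1}-V_n\le1$.

**Theorem 8.** *Under* (H1)–(H3), *there is a constant $c>0$ such that $V_n/n^\theta\to cX$ almost surely and in every $L^{p'}$, $p'<\infty$.*

*Proof.* Give each word $u$ an independent standard exponential variable $\tau_u$. Add $u$ to the tree at time $B_u=\sum_v\tau_v/m_v$, where $v$ runs over $u$ and its ancestors. Each bead then splits at a rate equal to its mass. The total rate is one, so the number $Q(\lambda)$ of words present at time $\lambda$ is a unit rate Poisson process, independent of $(V_n)$.

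The process $\bar Y(\lambda)=V_{Q(\lambda)}$ vanishes before $\tau=\tau_\varnothing$, and
$$\bar Y(\lambda)=N\bigl(1;\bar Y_i((\lambda-\tau)s_i)\bigr),\qquad\lambda\ge\tau.\tag{14}$$
Let $Y(\lambda)=\bar Y(\lambda)1_{\{\lambda\ge1\}}$. The increments of $\bar Y_i$ are bounded by those of $Q_i$. So for $\lambda\ge1$, (1) gives
$$|\Delta(\lambda)|\le1+\sum_i\bigl[Q_i(\lambda s_i)-Q_i((\lambda-\tau)^+s_i)\bigr]+\sum_iQ_i(\lambda s_i)1_{\{\lambda s_i<1\}} .$$
Given $s$ and $\tau$, both sums are Poisson variables. Their means are at most $\tau$ and $\lambda^q\sum_i s_i^q$, respectively; here $q<1$ because $\psi(1)\le0$. Thus $Y$ is admissible.

To prove $c>0$, let $f(\lambda)=\mathbb E\bar Y(\lambda)$. Choose $t\in(q,\theta)$ and $k$ with $a_k(t)>1$. For $|u|=k$, let $D_u$ be the birth time of the parent of $u$, and let $I_u$ be the indicator of $\{m_u\ge\zeta,\ D_u\le1/\zeta\}$. By monotone convergence, we can choose $\zeta\in(0,1/2)$ with
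$$\mathbb EF_k\bigl((1-\zeta)^tm_u^tI_u\bigr)\ge1 .$$
Iterating (14) and using Jensen's inequality gives
$$f(\lambda)\ge\mathbb EF_k\bigl(f((1-\zeta)\lambda m_u)I_u\bigr),\qquad\lambda\ge\zeta^{-2}.$$
When $I_u=1$, the argument of $f$ on the right lies in $[1,(1-\zeta)\lambda]$. By induction, a bound $f(\lambda)\ge c_0\lambda^t$ with $c_0>0$ extends from $[1,\zeta^{-2}]$ to $[1,\infty)$. So Theorem 4(b) applies with $c>0$.

Since $Q(\lambda)/\lambda\to1$, we obtain $V_n/n^\theta\to cX$ almost surely. Finally,
$$\mathbb E[V_n^{p'}]\;\mathbb P(Q(2n)\ge n)\le\mathbb E[Y(2n)^{p'}],$$
so $V_n/n^\theta$ is bounded in every $L^{p'}$. This gives convergence in these spaces. ∎

### 3.2. Fragmenters and invariance under symmetrisation

Let $M=e^{-\xi}$ be a fragmenter with Laplace exponent
$$\Phi(z)=\int_{(0,1)}(1-x^z)\Lambda(dx),\qquad\Lambda\ne0 .$$
Put $\nu=\Lambda+\overline\Lambda$, where $\overline\Lambda$ is the image of $\Lambda$ under $x\mapsto1-x$. The beads $s_i$ are the jumps $M_{t-}-M_t$, placed along the string in the order of their times.

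We use the following result of Pitman and Winkel [16, Section 3.2]. For each $\alpha>0$, the bead splitting process $(R_n,\mu_n)$ converges almost surely, in the Gromov–Hausdorff–Prohorov sense, to the $\alpha$-self-similar binary CRT $(\mathcal T,\mu)$ with symmetric dislocation measure $\nu$. Moreover, $R_n\subset\mathcal T$, and the bead measure $\mu_n$ is the projection of $\mu$ onto $R_n$.

Mark the branch points of $\mathcal T$ with independent copies of a random junction rule $\mathsf J$. Let $p_\oplus$ be the probability that $\mathsf J$ is the sum. Let $V_n$ be the value of $R_n$, and let $V_n^*$ be the value of the tree spanned by $n$ independent leaves sampled from $\mu$. Define
$$I(z)=\int_{(0,1)}\min(x,1-x)^z\,\nu(dx),\qquad q_0=\inf\{z>0:I(z)<\infty\}.$$

**Theorem 9.** *Assume that $0<p_\oplus<1$ and that*

(i) *either $q_0=0$, or $0<q_0<1$ and $I(q_0)=\infty$;*

(ii) *there is no $d>0$ such that $\nu$ is concentrated on $e^{d\mathbb Z}$.*

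*Then there are $\theta\in(q_0,1)$, constants $c,c^*>0$, and a positive unbounded random variable $X$ of mean one such that*
$$n^{-\theta}V_n\longrightarrow cX\qquad\text{and}\qquad n^{-\theta}V_n^*\longrightarrow c^*X,$$
*almost surely and in every $L^{p'}$, $p'<\infty$. The variable $X$ is a function of the marked CRT. Its law and the exponent $\theta$ depend only on $\nu$ and on the law of $\mathsf J$.*

The hypotheses hold for every finite nonlattice $\nu$. They also hold for the beta-splitting measures $\nu(dx)=x^\beta(1-x)^\beta dx$ for all $\beta>-2$.

*Proof.* Let $\mathsf J_i$ be the rule at bead $i$. For a finitely supported sequence, define $N(x_0;x_1,\dots)$ as follows. Start with $z=x_0$ at the tip, and replace $z$ by $\mathsf J_i(z,x_i)$ at each bead on the way to the root. Zero entries have no effect. This defines a norm, and the value of $R_n$ is the variable $V_n$ of Section 3.1. We verify the hypotheses of Theorem 8.

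*Moments.* For $q>q_0$, we have $\int(1-x)^q\Lambda(dx)<\infty$. Also,
$$\sum_i s_i^q\le\sum_{k\ge0}M_k^qA_k,\qquad\text{where }A_k=\sum_{k<t\le k+1}(1-M_t/M_{t-})^q .$$
Each $A_k$ is a Poisson sum with finite mean and bounded terms, so it has all moments. The $A_k$ are identically distributed, $A_k$ is independent of $M_k$, and the moments of $M_k$ decay exponentially. Hence $\sum_i s_i^q$ has all moments.

*Condition (H1).* Keeping only the beads marked by sums gives $\mathbb EN(s_i^q)\ge p_\oplus\,\mathbb E\sum_i s_i^q$. The right side tends to infinity as $q\downarrow q_0$. If $q_0=0$, this is because there are infinitely many beads. Otherwise it follows from (i) and the compensation formula
$$\mathbb E\sum_i s_i^q=\Phi(q)^{-1}\int(1-x)^q\Lambda(dx).$$
We fix $q>q_0$ with $\mathbb EN(s_i^q)>1$.

*Condition (H2).* Suppose all beads lie in $e^{d\mathbb Z}$. By the compensation formula, $\xi_t-\log(1-x)\in d\mathbb Z$ almost surely, for almost every $t$ and $\Lambda$-almost every $x$. Letting $t\downarrow0$ shows that $1-x\in e^{d\mathbb Z}$ for $\Lambda$-almost every $x$. Then $\xi$ takes values in $d\mathbb Z$, so also $x\in e^{d\mathbb Z}$ for $\Lambda$-almost every $x$. This contradicts (ii).

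*Condition (H3).* Since $\psi(1)\le0$, we have $\theta\le1$. If $\theta=1$, then taking means in (3) forces $N(s_iX_i)=\sum_i s_iX_i$ almost surely. By subadditivity, this equality persists when we keep only the two largest beads. So the rule at the lower of these two beads agrees with the sum at a point of $(0,\infty)^2$. By convexity and homogeneity it is then the sum. This cannot hold almost surely, since $p_\oplus<1$.

Hence $\theta<1$ and $\sum_i s_i^\theta>1$. Some finite partial sum exceeds one with positive probability, and independently all its beads carry sums with positive probability. This proves (H3), and Theorem 8 gives the convergence of $V_n$.

*Sampled leaves.* A leaf sampled from $\mu$ corresponds to an infinite word that begins with $u$ with probability $m_u$. Enlarge the space so that, given the strings, such words arrive as a unit rate Poisson process. Let $\vartheta_i$ retain the arrivals with first letter $i$, delete that letter, and multiply their times by $s_i$. These maps have the properties required in Section 2.1.

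The value $\bar Y^*(\lambda)$ of the tree spanned by the arrivals up to time $\lambda$ satisfies
$$\bar Y^*(\lambda)=N(0;\bar Y_i^*(\lambda s_i)).$$
The proof of Theorem 8 applies with all delays $\tau$ and $D_u$ set to zero. It gives $V_n^*/n^\theta\to c^*X$ with $c^*>0$, and with the same $\theta$ and $X$.

The law of $(V_n^*)$ depends only on $\nu$ and $\mathsf J$. The same is therefore true of
$$\theta=\lim_n\frac{\log\mathbb EV_n^*}{\log n}\qquad\text{and of the law of}\qquad X=\lim_n\frac{V_n^*}{\mathbb EV_n^*}.$$
Given the marked CRT, the sample is independent of the strings, and $X$ is a function of each of them. So $X$ is a function of the marked CRT. ∎

This proves points 1 and 2 of the Introduction.

### 3.3. Recursive separable permutations

Féray and Rivera-Lopez [11] grow a random permutation $\sigma_n$ from a single point. At each step, a uniformly chosen point is replaced by two points, adjacent in both position and value. They are in increasing order with probability $p_\oplus$, and in decreasing order otherwise. Write $\mathrm{LIS}$ for the length of a longest increasing subsequence.

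**Corollary 10.** *For each $p_\oplus\in(0,1)$, there are $\theta\in(0,1)$ and $c>0$ such that*
$$n^{-\theta}\,\mathrm{LIS}(\sigma_n)\longrightarrow cX$$
*almost surely and in every $L^{p'}$, $p'<\infty$. The limit $X$ is positive and unbounded, with mean one. It satisfies*
$$X=\mathsf J\bigl(U^\theta X_1,(1-U)^\theta X_2\bigr),$$
*where $U$ is uniform on $(0,1)$, and $\mathsf J$ is the sum with probability $p_\oplus$ and the maximum otherwise. Furthermore, $\theta\ge1-(1-p_\oplus)2^{-\theta}$.*

*Proof.* Take the two-bead string $s=(U,1-U)$ with $N=\mathsf J$. Size-biased splitting is then the splitting of $[0,1]$ by independent uniform points. Given the past tree shapes, each of the $n$ beads is equally likely to be split next. Hence $\mathrm{LIS}(\sigma_n)$ can be realised as the value after $n-1$ splits, where each unsplit bead has value one.

As $q\downarrow0$, we have $\mathbb EN(s_i^q)\to1+p_\oplus$, so (H1) holds. Condition (H2) is clear. The inequality $\theta<1$ and (H3) follow as in Theorem 9.

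In continuous time, the value $\bar Y$ equals one before $\tau$, and equals $N(\bar Y_i((\lambda-\tau)s_i))$ afterwards. Its increments are bounded by those of $Q$, and $\bar Y\le1+Q$. So the proof of Theorem 8 applies, with the constant 1 in the toll bound replaced by 2.

Finally, the stated inequality is $a_1(\theta)\le1$, since $a_1(\theta)=(2-(1-p_\oplus)2^{-\theta})/(1+\theta)$. ∎

This proves point 3. The independence number and the clique number of the recursive cographs of [11] are covered too, with parameters $p_\oplus$ and $1-p_\oplus$ respectively.

### 3.4. The exponent for the Brownian CRT

For $\nu(dx)$ proportional to $(x(1-x))^{-3/2}dx$, sampled leaves span uniform binary trees [2], and $q_0=1/2$. Here the exponent can be computed. As in [1], we pass to a critical Galton–Watson tree.

**Proposition 11.** *For the Brownian dislocation measure, the exponent in Theorem 9 is the unique $\theta\in(1/2,1)$ such that*
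$$\int_0^1\Bigl(\mathbb E\bigl[\mathsf J(x^\theta,(1-x)^\theta)^{1/\theta}\bigr]-1\Bigr)\frac{dx}{(x(1-x))^{3/2}}=0.\tag{15}$$

*Proof.* Consider the marked Galton–Watson tree in which each vertex has zero or two children with equal probability. Let $Z$ be its value raised to the power $1/\theta$. The tree has $n$ leaves with probability asymptotic to $n^{-3/2}/(2\sqrt\pi)$, and its value then has the law of $V_n^*$.

By Theorem 9, $(V_n^*)^{1/\theta}/n$ converges in law to a positive limit and has bounded mean. Summing over $n$, with dominated convergence, gives $\mathbb P(Z>z)\sim\kappa z^{-1/2}$ for some $\kappa>0$.

Put $G(x,y)=\mathsf J(x^\theta,y^\theta)^{1/\theta}$. Fix a nonzero smooth function $\varphi\ge0$ with compact support in $(0,\infty)$, and let
$$H(x,y)=\mathbb E\varphi(G(x,y))-\varphi(x)-\varphi(y).$$
Let $Z_1,Z_2$ be independent copies of $Z$. Decomposing the tree at its root gives
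$$\mathbb EH(Z_1/z,Z_2/z)=-\varphi(1/z)=0\qquad\text{for large }z.$$

The function $H$ is continuous. Since $\max(x,y)\le G(x,y)\le(x^\theta+y^\theta)^{1/\theta}$, there are $C',\varepsilon>0$ with
$$|H(x,y)|\le C'\min(x,y,1)^\theta\,1_{\{\max(x,y)\ge\varepsilon\}} .$$
As $\theta>1/2$, the tail estimate gives $z^{1/2}\,\mathbb E[(Z/z)^\theta;Z\le\delta z]=O(\delta^{\theta-1/2})$, uniformly in $z$. We may therefore multiply by $z$ and let $z\to\infty$, to obtain
$$\int_0^\infty\!\!\int_0^\infty H(x,y)(xy)^{-3/2}\,dx\,dy=0 .$$
Substitute $(x,y)=(tw,t(1-w))$, and use $\int\varphi(tg)t^{-2}dt=g\int\varphi(t)t^{-2}dt$ for $g>0$. This yields (15).

For $0<v\le1$, the quantity $\mathsf J(1,v^\theta)^{1/\theta}$ is nonincreasing in $\theta$, and it is strictly decreasing when $\mathsf J$ is the sum. So the root is unique. ∎

If $\mathsf J$ is always a sum or a maximum, put $\gamma=1/(2\theta)$. Evaluating the beta integrals turns (15) into
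$$p_\oplus\frac{\Gamma(-\gamma)^2}{\Gamma(-2\gamma)}=\frac{2(1-p_\oplus)}{\gamma}.$$
By the duplication formula, this is the equation of [1, Theorem 1.1]. Theorem 9 and Proposition 11 thus recover that theorem, and establish point 6.

**Remark 12.** We do not have a closed formula for $\theta$ for general $\nu$, including the case of Corollary 10. There it is characterised by Lemma 2. We also leave open the case in which (H1) fails for every permissible $q$, where one expects the small beads along single strings to determine the order of growth.

## Appendix: Proof of Lemma 7

Fix $\lambda>a$. Let $\mathcal G$ be generated by the finite set of words $v$ with $\lambda m_v>a$, together with their strings. Let $\mathcal L$ be the set of children of these words that satisfy $\lambda m_u\le a$. Then
$$\mathcal E_ag(\lambda)=F(y_u,u\in\mathcal L),\qquad y_u=g_u(\lambda m_u),$$
for a $\mathcal G$-measurable norm $F$, and similarly for $h$. Given $\mathcal G$, the variables $y_u$ are independent.

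The norm $F$ is nondecreasing, convex and Lipschitz in each coordinate. Replace the inputs from $g$ by inputs from $h$, one at a time, on a finite subset of $\mathcal L$. Letting this subset increase gives
$$\mathbb E[\mathcal E_ag(\lambda)\mid\mathcal G]\le\mathbb E[\mathcal E_ah(\lambda)\mid\mathcal G].\tag{16}$$

We next use the standard variance bound for self-bounding functions [7, Chapter 3]. Write $F$ for $F(y)$, and $F^{(u)}$ for its value when $y_u$ is replaced by zero. Then $0\le F-F^{(u)}\le y_u$.

For any $n$ distinct indices, the $n$ modified vectors add up to at least $(n-1)y$. Subadditivity therefore gives $\sum_u(F-F^{(u)})\le F$. By the Efron–Stein inequality,
$$\mathbb E\operatorname{Var}(F\mid\mathcal G)\le\mathbb E\sum_u(F-F^{(u)})^2\le\|F\|_2\,\Bigl\|\sup_uy_u\Bigr\|_2 .$$
By (6), $\|F\|_2=O(\lambda^\theta)$. Since $|g|_a<\infty$, (2) gives $\mathbb E\sum_uy_u^p=O(\lambda^{pq})$. So the expected conditional variance is $O(\lambda^{\theta+q})=o(\lambda^{2\theta})$. The same holds for $h$.

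Together with (16), this shows that $\lambda^{-\theta}(\mathcal E_ag(\lambda)-\mathcal E_ah(\lambda))^+\to0$ in probability. By (6), this variable is at most $C|g|_aX$ plus a term that tends to zero in $L^p$. The convergence therefore holds in $L^p$. ∎
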